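\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hA}{\hat{\mathcal{A}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Scal}{\mathrm{Scal}_g}
\newcommand{\crit}{2^\star(s)}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}}

\title[The exact range of solvability for Hardy-Sobolev equations]{The Exact Range of Solvability for Hardy-Sobolev Equations on Compact Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaber proved that the critical equation
$$\Delta_g u+a(x)u=\frac{u^{\crit-1}}{d_g(x,x_0)^s}$$
on a closed manifold, with $\Delta_g+a$ coercive, has a positive solution if $a(x_0)<c_{n,s}\Scal(x_0)$ for $n\geq4$, or if the mass at $x_0$ is positive for $n=3$. We turn this theorem into an equivalence, on every manifold and for every $x_0$ and $s\in(0,2)$: each remaining value of $a(x_0)$, or of the mass, including the borderline one, is attained by a smooth coercive potential for which there is no positive solution of any energy. In the other direction, we fix a smooth coercive potential and prove existence for all small $s$ and all $x_0$ with no condition on the curvature or the mass. The only operators excluded are the conformal Laplacians of conformal spheres.
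\end{abstract}

\maketitle

Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold without boundary, of dimension $n\geq3$, and $\Delta_g=-\mathrm{div}_g\nabla$. For $x_0\in M$, $s\in(0,2)$ and $a\in C^0(M)$, we study the equation
\begin{equation}\label{HS}
\Delta_g u+a(x)u=\frac{u^{\crit-1}}{d_g(x,x_0)^s}\quad\hbox{in }M,\qquad \crit:=\frac{2(n-s)}{n-2}.
\end{equation}
By a \emph{solution} we mean a positive distributional solution in $C^0(M)$. Solutions belong to $H_1^2(M)$. They can only exist if $\Delta_g+a$ is coercive, in which case we call the potential $a$ coercive.

\medskip\noindent The basic existence theorem is due to Jaber \cite{J1}; see also Thiam \cite{Th}. It states that \eqref{HS} has a solution if $a$ is coercive and
\begin{equation}\label{cond}
\left\{\begin{array}{ll}
a(x_0)<c_{n,s}\Scal(x_0)&\hbox{if }n\geq4,\\
m_a(x_0)>0&\hbox{if }n=3,
\end{array}\right.\qquad c_{n,s}:=\frac{(n-2)(6-s)}{12(2n-2-s)}.
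\end{equation}
Here the mass $m_a(x_0)$ is defined by the expansion $(4\pi d_g(\cdot,x_0))^{-1}+m_a(x_0)+o(1)$ of the Green's function of $\Delta_g+a$ at its pole $x_0$. The solution minimizes
$$J_s(u):=\frac{\int_M(|\nabla u|_g^2+au^2)\,dv_g}{\left(\int_M d_g(x,x_0)^{-s}|u|^{\crit}\,dv_g\right)^{2/\crit}}.$$
The same thresholds were later shown to govern the second best constant in the Hardy-Sobolev inequality (Jaber \cite{J2}, Cheikh Ali \cite{CA}), blow-up (Chen \cite{Ch}, Cheikh Ali-Robert \cite{CAR}) and compactness (Cheikh Ali-Mazumdar \cite{CAM}).

\medskip\noindent These works do not tell whether \eqref{cond} is needed in order to solve the equation. When $s=0$ no such condition is needed: coercivity alone gives a solution, by Bahri-Brezis \cite{BB} for $n\leq5$ and by the recent work of Chen-Ma \cite{CM} for smooth potentials in all dimensions. When $s>0$, a Kazdan-Warner identity rules out the conformal Laplacian of the round sphere (see Section 1). But this relies on conformal vector fields, and one could expect \eqref{cond} to be superfluous for other metrics, or when $M$ has enough topology. Our main result shows that this never happens, and that \eqref{cond} is exact on every manifold.

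\begin{theorem}\label{th1}
Let $x_0\in M$, $s\in(0,2)$ and $\alpha\in\R$. Let $\mathcal P_\alpha$ be the set of coercive $a\in C^0(M)$ such that $a(x_0)=\alpha$ if $n\geq4$, and $m_a(x_0)=\alpha$ if $n=3$. Then \eqref{HS} has a solution for every $a\in\mathcal P_\alpha$ if and only if
$$\left\{\begin{array}{ll}
\alpha<c_{n,s}\Scal(x_0)&\hbox{if }n\geq4,\\
\alpha>0&\hbox{if }n=3.
\end{array}\right.$$
For all other $\alpha$, there is $a\in\mathcal P_\alpha\cap C^\infty(M)$ for which \eqref{HS} has no solution.
\end{theorem}

\noindent The ``if'' part is Jaber's theorem, and the converse is new. Above the threshold, nonexistence is stable, and no information on the germ of the potential at $x_0$ can restore existence:

\begin{theorem}\label{th2}
Let $n\geq4$, $x_0\in M$, $s\in(0,2)$, and let $a_0\in C^1(M)$ satisfy $a_0(x_0)>c_{n,s}\Scal(x_0)$. There is $V\in C^\infty(M)$, vanishing near $x_0$, such that for every $a$ in a $C^1$-neighborhood of $a_0+V$, the operator $\Delta_g+a$ is coercive and \eqref{HS} has no solution.
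\end{theorem}

\noindent The potentials in these two theorems depend on $s$. If the potential is fixed first, then \eqref{cond} can be removed altogether for small $s$:

\begin{theorem}\label{th3}
Let $n\geq3$ and let $a\in C^\infty(M)$ be coercive. If $(M,g)$ is conformally diffeomorphic to the round sphere, assume that $a\not\equiv\frac{n-2}{4(n-1)}\Scal$. Then there is $s_0>0$ such that \eqref{HS} has a solution for all $s\in(0,s_0)$ and all $x_0\in M$.
\end{theorem}

\medskip\noindent Some comments are in order. The round sphere shows that an exception is needed in Theorem \ref{th3}, and Theorem \ref{th1} shows that $s_0$ must depend on $a$, whatever the manifold. The solutions of Theorem \ref{th3} need not be minimizers: on the round sphere with $a>n(n-2)/4$, for instance, $J_s$ has no minimizer. Our $s_0$ is not explicit, and we do not decide solvability for each individual pair $(a,s)$.

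\medskip\noindent The difficulty in Theorem \ref{th1} is that a general manifold has no conformal vector field. We use instead a gradient field of a Morse function, along which the potential is made to grow very fast. A Pohozaev identity then pushes any solution towards the critical points. (Li-Wu-Zhou \cite{LWZ} use a gradient field and a large parameter in a related way, for prescribed scalar curvature.) The saddles and maxima imposed by the topology would normally carry solutions. The key point is to remove these by inserting at each such point an anisotropic, almost critical Hardy potential. Near $x_0$ we use radial multipliers in the spirit of Brezis-Nirenberg \cite{BN} and Shioji-Watanabe \cite{SW}; they require no bound on the energy. For the stability of Pohozaev obstructions in Euclidean domains, see Druet-Laurain \cite{DL}. Theorem \ref{th3} rests on a topological argument in the manner of Coron \cite{Co}.

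\medskip\noindent Section 1 collects general estimates. In Section 2 we construct the potential away from $x_0$, and in Section 3 we study the equation near $x_0$. Section 4 proves Theorem \ref{th2} and the case $n\geq4$ of Theorem \ref{th1}, and Section 5 treats $n=3$. Theorem \ref{th3} is proved in Section 6.

\section{Pointwise estimates and the Pohozaev identity}

We write $q=\crit$, $n_*=\frac{n-2}{2}$, $r=d_g(\cdot,x_0)$ and $\B_t=\{r<t\}$. The Laplacians $\Delta$ of $\R^n$ and $\Delta_S$ of $\Sp^{n-1}$ have the same sign convention as $\Delta_g$. We fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. The positive constants $c,C$ may change from line to line.

\begin{lemma}\label{lem1}
Let $L\geq1$, and let $A\geq r^{-2}$ be a function on $M\setminus\{x_0\}$ such that $A^{-1/2}$ is $L$-Lipschitz and $|a|\leq LA$. Then every solution of \eqref{HS} satisfies
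\begin{equation}\label{univ}
r^{-s}u^{q-2}+u^{-2}|\nabla u|^2\leq CA,\qquad C=C(M,g,s,L).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\neq x_0$ and put $\ell=cA(x)^{-1/2}$. If $c=c(M,g,L)$ is small, then $\ell$ is less than half the injectivity radius, and $A$ and $r$ vary by at most a factor $2$ on the ball of center $x$ and radius $\ell$. In the unit ball, $U(X)=(\ell^2r(x)^{-s})^{1/(q-2)}u(\exp_x(\ell X))$ solves
$$\Delta_{g'}U+a'U=k'U^{q-1},$$
where $g'$ stays in a compact set of smooth metrics, $|a'|+|\nabla k'|\leq C$ and $c\leq k'\leq C$. Suppose that $\max(1-|X|)U^{(q-2)/2}$ is not uniformly bounded. Rescaling at the maximum points, we get in the limit a bounded positive solution of $\Delta U=U^{q-1}$ in $\R^n$. Since $2<q<\frac{2n}{n-2}$, this contradicts the Liouville theorem of Gidas-Spruck \cite{GS}. Thus $U\leq C$ for $|X|\leq\frac12$. The Harnack inequality and gradient estimates give $|\nabla U(0)|\leq CU(0)$.
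\end{proof}

Let $a\in C^1(M)$, and let $X$ be a Lipschitz vector field with $X(x_0)=0$. Multiplying \eqref{HS} by $X(u)$ gives the Pohozaev identity
\begin{multline}\label{poho}
\int_M\Big[(\mathrm{div}_gX)\Big(\frac{|\nabla u|^2+au^2}{2}-\frac{u^q}{qr^s}\Big)-\nabla X(\nabla u,\nabla u)\\
+\frac12X(a)u^2-\frac1qX(r^{-s})u^q\Big]dv_g=0.
\end{multline}
The point $x_0$ contributes nothing, since $u$ and $r|\nabla u|$ are bounded. In the setting of Lemma \ref{lem1}, it follows that
\begin{equation}\label{transport}
\int_MX(a)u^2\,dv_g\leq C\int_M\Big(|\nabla X|+\frac{|X|}{r}\Big)Au^2\,dv_g.
\end{equation}

\noindent{\bf Remark:} On the unit sphere with $a=n(n-2)/4$, take $X=\sin r\,\partial_r$ in \eqref{poho} and subtract the equation tested against $n_*u\cos r$. This gives $\int(\frac{\sin r}{r}-\cos r)r^{-s}u^q\,dv_g=0$. The integrand is positive, so there is no solution.

\section{A potential confining the solutions near $x_0$}

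\subsection{The model at a critical point}
Let $1\leq i\leq n$ and write $x=(y,z)\in\R^{n-i}\times\R^i$. For $\epsilon\geq0$, set
$$\rho=(\epsilon^2+|z|^2)^{1/2},\quad\tau=\frac{|y|}{\rho},\quad A_\epsilon=\frac{e^{\tau^2}}{\rho^2},\quad V_\epsilon=A_\epsilon-\frac{\gamma}{R^2\epsilon^2+|x|^2}.$$

\begin{lemma}\label{lem2}
There are $\gamma>0$, $R\geq1$ and $c_0\in(0,1)$, depending only on $n,i,s$, such that:
\begin{enumerate}
\item[(i)] $\int(|\nabla v|^2+V_\epsilon v^2)\,dx\geq c_0\int(|\nabla v|^2+A_\epsilon v^2)\,dx$ for all $\epsilon>0$ and $v\in C_c^1(\R^n)$;
\item[(ii)] if $U\in C^2(\R^n)$ satisfies $U\geq0$, $\Delta U+V_1U\geq0$ and $U^{q-2}\leq CA_1$ for some $C$, then $U\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\epsilon>0$, let $\lambda_\epsilon$ be the first eigenvalue of $\Delta_S+A_\epsilon$ on $\Sp^{n-1}$. Let $\lambda_0\geq1$ be the infimum of the Rayleigh quotient of $\Delta_S+A_0$ on $C_c^\infty(\Sp^{n-1}\setminus\{z=0\})$. Then $\liminf_{\epsilon\to0}\lambda_\epsilon\geq\lambda_0$. Indeed, by Rellich's theorem and Fatou's lemma, a weak limit $\psi$ of normalized eigenfunctions has quotient at most $\liminf\lambda_\epsilon$. Since $A_0\geq|z|^{-2}$, the functions $(1-\chi(|z|/t))\psi$ tend to $\psi$ in the form norm as $t\to0$, so that this quotient is at least $\lambda_0$.

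Because $s>0$, we can fix $\nu\in(0,1)$ with $n_*+\nu<\frac{2}{q-2}$. Put
$$\gamma=n_*^2+\lambda_0-\frac{\nu^2}{2},\qquad\gamma'=\gamma+\frac{\nu^2}{4}.$$
We have $n_*^2+\lambda_{1/|x|}\geq\gamma'$ for large $|x|$. If $R$ is large, Hardy's inequality in the radial variable therefore gives
$$\int(|\nabla v|^2+A_1v^2)\,dx\geq\int\frac{n_*^2+\lambda_{1/|x|}}{|x|^2}v^2\,dx\geq\gamma'\int\frac{v^2\,dx}{R^2+|x|^2}.$$
By scaling, (i) holds with $c_0=1-\gamma/\gamma'$.

For (ii), assume $U\not\equiv0$, so that $U>0$. Take $t_0>0$ so small that the first Dirichlet eigenvalue of $\Delta_S+A_0$ on $\Omega=\Sp^{n-1}\cap\{|z|>t_0\}$ is less than $\lambda_0+\nu^2/4$. Let $\psi\geq0$ be a first eigenfunction, and put $w(t)=e^{n_*t}\int_\Omega U(e^t\,\cdot)\psi$. On $\Omega$ we have $e^{2t}V_1(e^t\,\cdot)\to A_0-\gamma$ uniformly as $t\to+\infty$. Integrating the inequality for $U$ against $\psi$, whose outer normal derivative is nonpositive, we get $w''\leq\nu^2w$ for large $t$. So $e^{-\nu t}(w'+\nu w)$ is eventually nonincreasing, and it cannot become negative since $w$ stays positive. Hence $w\geq ce^{-\nu t}$. But the bound on $U$ gives $w\leq Ce^{(n_*-2/(q-2))t}$, which contradicts the choice of $\nu$.
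\end{proof}

We take $c_0$ to be the least of these constants for $1\leq i\leq n$, and set
$$\kappa:=\frac nq-n_*=\frac sq,\qquad\beta:=\kappa c_0\in(0,1).$$

\subsection{The global construction}

\begin{proposition}\label{prop1}
There are $r_0>0$ and, for each small $\delta>0$, functions $\A>0$ and $a_\delta$ in $C^\infty(M)$, both equal to $\delta^{-2}e^{r^2/\delta^2}$ on $\B_{r_0/2}$, with the following properties. Put $\hA=\A+r^{-2}$. Given $L,t>0$, there are $C,\delta_0>0$ such that if $\delta<\delta_0$ and
\begin{equation}\label{adm}
a=a_\delta+b,\qquad b\in C^1(M),\qquad|b|+r|\nabla b|\leq Lr^{-2},
\end{equation}
then:
\begin{enumerate}
\item[(i)] every solution of \eqref{HS} satisfies \eqref{univ} with $A=\hA$;
\item[(ii)] if $a\geq-L$ in $\B_\delta$ and $b\geq-L$ outside $\B_\delta$, the first eigenvalue of $\Delta_g+a$ is at least $\delta^{-2}/C$;
\item[(iii)] every solution of \eqref{HS} satisfies $\int_{M\setminus\B_t}r^4\hA u^2\,dv_g\leq\int_{\B_t}r^4\hA u^2\,dv_g$.
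\end{enumerate}
\end{proposition}

\begin{proof}
\noindent{\bf Step 1: A Morse function.} Since $M$ is connected, it carries a Morse function $f$ with distinct critical values $0=f_0<\dots<f_N$ and a single critical point of index $0$ (see \cite{Mi}). We compose $f$ with a diffeomorphism, using the Morse lemma and the disc theorem, so that this point is $x_0$ and
$$f=f_j+|y|^2-|z|^2$$
in $g$-normal coordinates $x=(y,z)$, $|x|<4r_0$, at each critical point $x_j$. We take $r_0$ so small that these charts are disjoint, the sets $S_j=\{|f-f_j|\leq r_0^2\}$ are disjoint, and $S_0=\overline{\B}_{r_0}$. Let $Z$ be a smooth vector field equal to $y\cdot\partial_y-z\cdot\partial_z$ in the charts, with $Z(f)>0$ away from the critical points.

For $j\geq1$, we extend $|y|^2$ and $|z|^2$ to $S_j$. Let $\vartheta$ be smooth, with $0\leq\vartheta'\leq1$, $\vartheta(t)=t$ for $t\leq2r_0^2$ and $\vartheta(t)=3r_0^2$ for $t\geq5r_0^2$. On $S_j$, put $\eta=\vartheta(|y|^2)$ in the chart at $x_j$ and $\eta=3r_0^2$ outside it, and let $\zeta=\eta-(f-f_j)$. These functions are smooth. In the part of the chart where $|y|^2\leq2r_0^2$ we have $\eta=|y|^2$ and $\zeta=|z|^2$. Elsewhere on $S_j$ we have $\eta,\zeta\geq r_0^2$ and $Z(\zeta)\leq-c$. Hence
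\begin{equation}\label{etazeta}
Z(\eta)\geq0,\quad Z(\zeta)\leq-c\zeta,\quad|\nabla\eta|^2\leq C\eta,\quad|\nabla\zeta|^2\leq C\zeta\quad\hbox{on }S_j.
\end{equation}

\step{2: Definition of $\A$ and $a_\delta$.} Let $T=\delta^{-2}$. On $S_0$, put $\A_0=Te^{Tf}$. On $S_j$, $j\geq1$, put
$$\rho^2=\epsilon_j^2+\zeta,\quad\tau^2=\frac{\eta}{\rho^2},\quad H(\rho)=(1+\Lambda_j\rho^\beta)e^{-T\rho^2},\quad\A_j=\frac{e^{\tau^2}}{\rho^2}H(\rho).$$
On $\{f_j+r_0^2/2\leq f\leq f_{j+1}-r_0^2/2\}$, put $\A_j'=\Lambda_j'e^{Tf}$. We choose the constants in the order $\Lambda_0',\Lambda_1,\epsilon_1,\Lambda_1',\dots$, in such a way that
\begin{equation}\label{choice}
\Lambda_j'\geq T^2,\qquad H(\rho)\geq(1+T\rho^2)^2\hbox{ on }S_j,\qquad 0<\epsilon_j+\Lambda_j\epsilon_j^\beta\leq T^{-1},
\end{equation}
and each function in the list $\A_0,\A_0',\A_1,\A_1',\dots,\A_N$ is at least its predecessor on their common domain. The conditions on $\Lambda_j$ can be met for all $\epsilon_j\leq1$ at once, because $\beta<2$ and $\zeta\geq r_0^2/2$ on the common domain of $\A'_{j-1}$ and $\A_j$.

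We claim that each function $\A$ in the list satisfies, with $C$ independent of $\delta$,
\begin{equation}\label{propA}
\begin{gathered}
\A\geq T,\qquad|\nabla\A^{-1/2}|\leq C,\qquad Z(\ln\A)\geq0,\\
Z(\ln\A)\to+\infty\hbox{ as $\delta\to0$, locally uniformly away from }x_0,\dots,x_N.
\end{gathered}
\end{equation}
This is clear for $\A_0$ and $\A_j'$. For $\A_j$, \eqref{etazeta} and \eqref{choice} give $\A_j\geq T$ and
$$|\nabla\A_j^{-1/2}|\leq Ce^{-\tau^2/2}\,\frac{1+\tau^2+T\rho^2}{H^{1/2}}\leq C,\qquad Z(\ln\A_j)\geq\frac{Z(\eta)}{\rho^2}+cT\zeta.$$
Outside a fixed neighborhood of $x_j$, either $\zeta\geq T^{-1/2}$, or $Z(\eta)=2|y|^2\geq c$ and $\rho^2\leq2T^{-1/2}$. In both cases $Z(\ln\A_j)\geq c\sqrt T$, which proves the claim.

On the common domain of two consecutive functions $\A_-\leq\A_+$, we set
$$\A^{-1/2}=(1-h(f))\A_-^{-1/2}+h(f)\A_+^{-1/2},$$
where $h$ is a fixed smooth nondecreasing function passing from $0$ to $1$ inside the corresponding interval. The term containing $h'$ contributes nonpositively to $Z(\A^{-1/2})$. We thus get $\A\in C^\infty(M)$ satisfying \eqref{propA}. On $\Omega_j=\{|x|<r_0/2\}$, $j\geq1$, we have $\A=A_{\epsilon_j}H\geq A_{\epsilon_j}$ and $Z(\ln\A)\geq2\tau^2$. With the constants $\gamma,R$ of Lemma \ref{lem2} for the index of $x_j$, we define
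$$a_\delta=\A-\sum_{j=1}^N\sigma_j,\qquad\sigma_j=\frac{\gamma\,\chi(2|x|/r_0)}{R^2\epsilon_j^2+|x|^2}.$$
Note that $\sigma_j+|x||\nabla\sigma_j|\leq C\A$.

\step{3: Proof of (i) and (ii).} The function $\hA^{-1/2}$ is uniformly Lipschitz and $|a|\leq C\hA$, so (i) follows from Lemma \ref{lem1}. For (ii), let $Q$ be the quadratic form of $\Delta_g+a$. If $v$ is supported in a small fixed ball around $x_j$, then $Q(v)\geq cT\int v^2$. This follows from Lemma \ref{lem2}(i) and $\A\geq T$ when $j\geq1$, and from Hardy's inequality when $j=0$. The same bound holds if $v$ vanishes on fixed neighborhoods of the $x_j$, since $a\geq T-C$ elsewhere. With a fixed partition of unity $\sum\chi_l^2=1$, we conclude from $Q(v)=\sum Q(\chi_lv)-\int\sum|\nabla\chi_l|^2v^2$.

\medskip To prove (iii), consider a sequence $\delta\to0$, potentials as in \eqref{adm}, and solutions $u$. Let $E=\int_Mr^4\hA u^2\,dv_g$. It suffices to show that the contribution of $M\setminus\B_t$ to this integral is $o(E)$.

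\step{4: Concentration at the critical points.} We have $Z(a)\geq Z(\A)-C\hA$. So \eqref{transport} with $X=r^4Z$ gives $\int r^4Z(\A)u^2\leq CE$. Consequently
\begin{equation}\label{conc}
\int_F\A u^2=o(E),\qquad\int_{\Omega_j}(1+\tau^2)\A u^2\leq CE
\end{equation}
for every compact set $F$ containing no critical point and every $j\geq1$. We now fix $j\geq1$ and write $\epsilon=\epsilon_j$. It remains to prove that $\int_{\Omega_j}\A u^2=o(E)$.

\step{5:} We claim that $\int_{|x|<D\epsilon}\A u^2=o(E)$ for each fixed $D$. By \eqref{choice}, $\epsilon^2\A(\epsilon x)\to A_1$ and $\epsilon^2a(\epsilon x)\to V_1$ in $C^1_{loc}(\R^n)$. By (i) and elliptic estimates, the functions $\epsilon^{2/(q-2)}u(\epsilon x)$ subconverge in $C^2_{loc}$ to a function as in Lemma \ref{lem2}(ii), that is, to $0$. The nonlinear term is therefore negligible at this scale. Hence $E^{-1/2}\epsilon^{n_*}u(\epsilon x)$ subconverges locally uniformly to a solution $v$ of $\Delta v+V_1v=0$ with $\int A_1v^2<\infty$. We test this equation against $\chi(|x|/D')^2v$. By Lemma \ref{lem2}(i) and $A_1\geq(1+|x|^2)^{-1}$,
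$$c_0\int_{|x|<D'/2}A_1v^2\leq C\int_{|x|>D'/2}A_1v^2.$$
Letting $D'\to\infty$ gives $v=0$, and the claim follows.

\step{6:} Let $\omega=\epsilon^2/\rho^2\leq1$ and $\chi_1=\chi(4|x|/r_0)$. We claim that
\begin{equation}\label{omega}
\int\chi_1^2\,\omega(1+\tau^2)\A u^2=o(E).
\end{equation}
By \eqref{conc}, the sets $\{\rho\geq D\epsilon\}$ and $\{\tau\geq D\}$ contribute at most $CE/D^2$ to $\int_{\Omega_j}\omega\A u^2$. The remaining set is covered by Step 5. Thus $\int_{\Omega_j}\omega\A u^2=o(E)$. Next, the field $X=\chi_1^2\omega\,y\cdot\partial_y$ satisfies
$$|X|+|\nabla X|\leq C\omega(1+\chi_1\tau),\qquad X(a)\geq2\chi_1^2\omega\tau^2\A-C\omega\A.$$
So \eqref{transport} and Young's inequality give \eqref{omega}.

\step{7: Conclusion.} We use \eqref{poho} with $X=\chi_1^2\,x\cdot\partial_x$, and add the equation tested against $\frac nq\chi_1^2u$ with the sign that eliminates $r^{-s}u^q$. The errors due to the metric, to $\nabla\chi_1$ and to $X(r^{-s})$ are $O(\int_{\Omega_j}|x|\A u^2)$, which is $o(E)$ by \eqref{conc}. We obtain
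$$\kappa\int\chi_1^2(|\nabla u|^2+au^2)=\int\chi_1^2\Big(a+\frac12x\cdot\nabla a\Big)u^2+o(E).$$
The terms containing $b$ are $o(E)$, since $\A\geq T$. On the support of $\chi_1$ we have $a_\delta=V_\epsilon+(\A-A_\epsilon)$. By Lemma \ref{lem2}(i), the left-hand side is at least $\kappa c_0\int\chi_1^2\A u^2+o(E)$. On the same set,
$$x\cdot\nabla\ln\rho=1-\omega,\quad x\cdot\nabla\tau^2=2\omega\tau^2,\quad x\cdot\nabla\ln H\leq\beta,\quad\sigma_j+\tfrac12x\cdot\nabla\sigma_j\geq0,$$
so that $a_\delta+\frac12x\cdot\nabla a_\delta\leq(\frac\beta2+\omega+\omega\tau^2)\A$. Since $\beta=\kappa c_0$, \eqref{omega} yields $\int\chi_1^2\A u^2=o(E)$. Together with \eqref{conc}, this proves (iii).
\end{proof}

\section{The equation near the singular point}

In Sections 3 to 5 we work in normal coordinates at $x_0$, and integrals over balls are taken for the Lebesgue measure. We denote by $\bar h(r)$ the spherical mean of a function $h$, and put $h^\perp=h-\bar h$ and $S=\Scal(x_0)$. Let
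$$\varphi=(\det g)^{-1/4}=1+\tfrac1{12}\mathrm{Ric}_{x_0}(x,x)+O(r^3).$$
The substitution $u=\varphi v$ turns \eqref{HS} into
\begin{equation}\label{eqv}
\Lc v+Wv=r^{-s}kv^{q-1},\qquad\Lc=-\partial_i(g^{ij}\partial_j),\quad W=a+\frac{\Delta_g\varphi}{\varphi},\quad k=\varphi^{q-2},
\end{equation}
where
\begin{equation}\label{Wk}
W(0)=a(x_0)-\frac S6,\qquad\bar k=1+\frac{q-2}{12n}Sr^2+O(r^4).
\end{equation}
By the Gauss lemma, $\Lc=-\partial_r^2-\frac{n-1}{r}\partial_r-r^{-2}\mathrm{div}_S(h_r\nabla_S)$, with $|h_r-\mathrm{Id}|+r|\partial_rh_r|\leq Cr^2$. In particular, $\Lc$ commutes with spherical means.

\subsection{The nonradial part}
Define
$$P=r^{-s}\,\frac{v^{q-1}-\bar v^{q-1}}{v-\bar v},\qquad\mathcal B(\phi_1,\phi_2)=\int\big(g^{ij}\partial_i\phi_1\partial_j\phi_2+(W-P)\phi_1\phi_2\big),$$
the quotient being $(q-1)v^{q-2}$ where $v=\bar v$. If $\phi\in H_0^1(\B_{r_0})$ and $\bar\phi=0$, then \eqref{eqv} gives
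\begin{equation}\label{perp}
\mathcal B(v^\perp,\phi)=\int\big(r^{-s}(k-1)v^{q-1}-W^\perp\bar v\big)\phi.
\end{equation}

We will use the known fact that every positive solution of $\Delta U=|x|^{-s}U^{q-1}$ in $\R^n\setminus\{0\}$ is radial (see \cite{HLW}). We recall the reason. For $|e|=1$, the function $\tilde U=|x|^{2-n}U(e+x/|x|^2)$ is regular at infinity and solves $\Delta\tilde U=|x|^{-s}|x+e|^{-s}\tilde U^{q-1}$ outside $\{0,-e\}$. Moving planes parallel to $e$, as in \cite{CGS}, shows that it is symmetric about the axis $\R e$, and $e$ is arbitrary.

\begin{lemma}\label{lem3}
For each $L>0$ there are $\theta,c\in(0,1)$ with the following property. Let $D\leq r_0$, and let $v>0$ solve \eqref{eqv} in $\B_D$, with
$$r^{2-s}v^{q-2}+r|\nabla v|/v+Dr|W|\leq L.$$
Then $\mathcal B(\phi,\phi)\geq c\int|\nabla\phi|^2$ for all $\phi\in H_0^1(\B_{\theta D})$ with $\bar\phi=0$.
\end{lemma}

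\begin{proof}
In the variable $t=\ln r$, the function $r^{n_*}v$ is bounded on a half-cylinder. Any sequence of translates of such functions, along which $r/D\to0$, subconverges locally uniformly to a nonnegative solution of the Euclidean equation on $\R\times\Sp^{n-1}$. By the fact above, the limit is a function $w(t)$, and $w''=n_*^2w-w^{q-1}$. If $w\not\equiv0$, then $w>0$, and the first integral $w'^2-n_*^2w^2+\frac2qw^q$ is nonpositive, for otherwise $w$ would vanish somewhere. Since $qn_*=n-s$, it follows that
$$(w^{q/2})''\leq\Big(\frac{(n-s)^2}{4}-(q-1)w^{q-2}\Big)w^{q/2}.$$
The existence of this positive supersolution implies that
\begin{equation}\label{oneD}
\int_\R\big(h'^2-(q-1)w^{q-2}h^2\big)\,dt\geq-\frac{(n-s)^2}{4}\int_\R h^2\,dt\quad\hbox{for all }h\in H^1(\R).
\end{equation}
This also holds if $w\equiv0$.

Given $\epsilon>0$, take a partition of unity $\sum\chi_l(t)^2=1$ by translates of a compactly supported function, with $\sum\chi_l'^2\leq\epsilon$. If $\theta$ is small, then on the support of each $\chi_l$ meeting $\{r<\theta D\}$, the function $r^2P$ is $\epsilon$-close to $(q-1)w^{q-2}$ for one of these limits $w$. We apply \eqref{oneD} to the functions $\chi_lr^{n_*}\phi$ and sum. The first nonzero eigenvalue of $\Delta_S$ is $n-1$, and $n_*^2+n-1=n^2/4$. Therefore
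$$\int(|\nabla\phi|^2-P\phi^2)\geq\Big(\frac{n^2-(n-s)^2}{4}-2\epsilon\Big)\int\frac{\phi^2}{r^2}.$$
Fix $\epsilon$ so that this constant is positive. Since $P\leq Cr^{-2}$, the left-hand side is then at least $c\int|\nabla\phi|^2$. For small $\theta$, the terms containing $W$ and $g^{ij}-\delta^{ij}$ are absorbed using Hardy's inequality.
\end{proof}

Under the assumptions of Lemma \ref{lem3}, $v$ is comparable to $\bar v$, and $P$ is comparable to $r^{-s}v^{q-2}$. We use this below without further mention.

\subsection{A radial multiplier}
Let $\xi=r\bar k^{-2/(q+2)}=r+O(r^3)$, and fix $r_1<r_0/4$ such that $\xi'\geq\frac12$ on $[0,2r_1]$.

\begin{lemma}\label{lem4}
Let $a$ satisfy \eqref{adm}, with $\delta$ small, and let $u=\varphi v$ be a solution of \eqref{HS}. Then, for $0\leq t\leq\delta$,
\begin{equation}\label{main}
\int_{\B_{r_1}}\Gamma v^2\leq C\int_{\B_t}\big(r^2|\nabla v^\perp|^2+v|v^\perp|+r^2v^2\big)+C\int_{\B_{r_1}\setminus\B_t}r^2\hA v^2,
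\end{equation}
where $C$ does not depend on $\delta$ or $t$, and, with a remainder independent of $a$,
\begin{equation}\label{Gamma}
\Gamma=\xi'W+\tfrac12\xi\,\partial_rW-\big(c_{n,s}-\tfrac16\big)S+O(r^2).
\end{equation}
\end{lemma}

\begin{proof}
In this proof we replace $\xi$ by $\chi(r/2r_1)\xi$, which does not change it on $\B_{r_1}$. Put $\psi=\frac12((n-1)\xi/r-\xi')$, multiply \eqref{eqv} by $\xi\partial_rv+\psi v$, and integrate by parts. The terms in $(\partial_rv)^2$ cancel, and we get
\begin{equation}\label{radpoho}
\int\Gamma v^2=\int\mathcal T+\int\Theta\,r^{-s}v^q,
\end{equation}
where
$$\Gamma=\xi'W+\frac12\xi\,\partial_rW+\frac12\Big(\psi''+\frac{n-1}{r}\psi'\Big),\qquad\Theta=\frac{\xi\,\partial_rk}{q}+\frac{q+2}{2q}\Big(\xi'-\frac\xi r\Big)k,$$
and $|\mathcal T|\leq C(|\xi'-\xi/r|+r\xi)\,r^{-2}|\nabla_Sv|^2\leq C|\nabla_Sv|^2$.

By \eqref{Wk}, $\xi=r+c_1r^3+O(r^5)$ with $c_1=-\frac{(q-2)S}{6n(q+2)}$. Thus $\psi=n_*+\frac{n-4}{2}c_1r^2+O(r^4)$, and the last term of $\Gamma$ equals, up to $O(r^2)$,
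$$\frac{n(n-4)}{2}c_1=-\frac{(n-4)(2-s)}{12(2n-2-s)}S=-\Big(c_{n,s}-\frac16\Big)S.$$

On $\B_{r_1}$ we have $\Theta=\frac\xi q(\partial_rk-k\bar k'/\bar k)$, so that $\Theta=O(r^2)$ and $\bar\Theta=0$. On $\B_t$ we may therefore replace $v^q$ by $v^q-\bar v^q$. By Proposition \ref{prop1}(i), the contribution of $\B_{r_1}$ to the right-hand side of \eqref{radpoho} is then bounded as in \eqref{main}. On $\B_{2r_1}\setminus\B_{r_1}$, the term $\xi\,\partial_r\A$ in $\Gamma$ is nonnegative, and all other integrands are $O(\A v^2)$. By Proposition \ref{prop1}(iii), their integrals are at most $C\int_{\B_{r_1}}r^4\hA v^2$, which is also bounded as in \eqref{main}.
\end{proof}

\section{Nonexistence for $n\geq4$}

Let $w\geq0$ be a smooth nondecreasing function on $[0,\infty)$ with $w(t)=e^{t^2}$ for $t\geq1$. We put
$$a=a_0+V,\qquad V=\delta^{-2}w(r/\delta)\hbox{ in }\B_\delta,\qquad V=a_\delta\hbox{ in }M\setminus\B_\delta,$$
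in one of the two following cases.

\smallskip\noindent{\bf Case 1:} $a_0\in C^1(M)$, $a_0(x_0)>c_{n,s}S$, and $w=0$ near $0$.

\smallskip\noindent{\bf Case 2:} $a_0\in C^\infty(M)$ is chosen with $a_0(x_0)=c_{n,s}S$ and $a_0+\Delta_g\varphi/\varphi$ constant on $\B_{r_0}$, and $w(t)\geq t^2$ with equality near $0$.

\smallskip\noindent In both cases $V$ is smooth, $a(x_0)=a_0(x_0)$, and \eqref{adm} holds with $L$ independent of $\delta$. By Proposition \ref{prop1}(ii), $a$ is coercive for small $\delta$. Suppose that $u=\varphi v$ is a solution, and set
$$I=\int_{\B_\delta}r^2v^2+\int_{\B_{r_1}\setminus\B_\delta}r^2\A v^2>0.$$

\step{1:} We claim that $\int_{\B_{r_1}}\Gamma v^2\geq c\delta^{-2}I$. By \eqref{Wk} and \eqref{Gamma},
$$\Gamma=\Gamma_0+\xi'V+\tfrac12\xi\,\partial_rV,$$
where $\Gamma_0=a_0(x_0)-c_{n,s}S+O(r)$ in Case 1, and $\Gamma_0=O(r^2)$ in Case 2. On $\B_\delta$, we get $\Gamma\geq c$ in Case 1 and $\Gamma\geq(\frac12\delta^{-4}-C)r^2$ in Case 2. So $\Gamma\geq c\delta^{-2}r^2$ there in both cases. On $\B_{r_1}\setminus\B_\delta$, we have $V=\A$ and $\partial_r\A=2\delta^{-2}r\A$, so that $\Gamma\geq\frac12\delta^{-2}r^2\A$. This proves the claim.

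\step{2:} Lemma \ref{lem3} applies with $D=\delta$ and constants independent of $\delta$. With $t=\theta\delta$, we claim that
\begin{equation}\label{perp4}
\int_{\B_t}\big(|\nabla v^\perp|^2+r^{-2}|v^\perp|^2\big)\leq C\delta^{-2}I.
\end{equation}
Since $r|\nabla v|\leq Cv$ on $\B_{2\delta}$, we have
\begin{equation}\label{ann}
\int_{\B_\delta\setminus\B_{t/2}}v^2\leq C\int_{\B_{2\delta}\setminus\B_\delta}v^2\leq CI.
\end{equation}
On $\B_t$, write $v^\perp=\phi+h$ with $\phi=\chi(r/t)v^\perp$. The function $h$ vanishes on $\B_{t/2}$ and $|\nabla h|+|h|/r\leq Cv/\delta$. As $V$ is radial, $W^\perp$ is bounded, and the right-hand side of \eqref{perp} is $O(\int v|\phi|)$. By Lemma \ref{lem3} and Hardy's inequality, with norms in $L^2(\B_t)$,
$$\|\nabla\phi\|\leq C\big(\|\nabla h\|+\|h/r\|+\|rv\|\big)\leq C\delta^{-1}I^{1/2}.$$
This gives \eqref{perp4}.

\medskip\noindent{\bf Proof of Theorem \ref{th2}, and of Theorem \ref{th1} for $n\geq4$.} By \eqref{perp4}, \eqref{ann} and the Cauchy-Schwarz inequality, the right-hand side of \eqref{main} is at most $C\delta^{-1}I$. With Step 1 we get $c\delta^{-2}\leq C\delta^{-1}$. So there is no solution when $\delta$ is small. In Case 1, all the constants depend on $a_0$ only through an upper bound for $\|a_0\|_{C^1}$ and a positive lower bound for $a_0(x_0)-c_{n,s}S$. This proves Theorem \ref{th2}. For Theorem \ref{th1}, we use Case 1 with $a_0\equiv\alpha$ if $\alpha>c_{n,s}S$, Case 2 if $\alpha=c_{n,s}S$, and \cite[Theorem 1]{J1} if $\alpha<c_{n,s}S$.\qed

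\section{Nonexistence: the case $n=3$}

Here $q=6-2s$. For $\alpha>0$, Theorem \ref{th1} is \cite[Theorem 1]{J1}, so we fix $\alpha\leq0$. We start from a potential of very negative mass, and raise the mass to $\alpha$ by means of a narrow well at $x_0$. Fix $a_0\in C^\infty(M)$ equal to $-\Delta_g\varphi/\varphi$ on $\B_{r_0}$. For $\lambda\geq0$ and small $\mu>0$, let
$$a^0=a_\delta+a_0,\qquad a=a^0-\lambda b_\mu,\qquad b_\mu=\mu^{-1}\chi(r/\mu).$$
Then $W=\A-\lambda b_\mu$ is radial on $\B_{r_0/2}$. When $a$ is coercive, let $G$ be its Green's function with pole $x_0$, and put $\G=4\pi G/\varphi$ and $Y_0=r\bar\G$. Since $\Lc$ commutes with spherical means,
\begin{equation}\label{Y0}
Y_0''=WY_0,\qquad Y_0(0)=1,\qquad Y_0'(0)=4\pi m_a(x_0).
\end{equation}

\step{1: Prescribing the mass.} First let $\lambda=0$, and write $G^0$ and $m^0$ for the Green's function and the mass. The operator $\Delta_g+a^0$ maps $G^0-\chi(r/\delta)/(4\pi r)$ to a function which is supported in $\overline{\B}_\delta$ and is $O(\delta^{-2}r^{-1})$. By Proposition \ref{prop1}(ii), $\|G^0\|_2^2\leq C\delta$, and so $\int_0^{r_0/2}Y_0^2\,dr\leq C\delta$. As $Y_0$ is convex, $Y_0\geq1+4\pi m^0r$. Hence $m^0\to-\infty$ as $\delta\to0$.

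Let $\delta$ be so small that $m^0<\alpha$, and let $\mu\to0$ with $\lambda$ bounded. Since $b_\mu\to0$ in $L^{3/2}$, the operators $\Delta_g+a$ are uniformly coercive. Moreover $(\Delta_g+a)(G-G^0)=\lambda b_\mu G^0\to0$ in $L^{6/5}$. Thus $G\to G^0$ in $C^1_{loc}(M\setminus\{x_0\})$. Integrating \eqref{Y0} from $r=r_1$ down to $r=0$, we find
$$4\pi m_a(x_0)=4\pi m^0+\lambda\int_0^1\chi+o(1),$$
uniformly for bounded $\lambda$. The mass is continuous in $\lambda$. We can therefore choose $\lambda=\lambda_\mu$, with a positive limit as $\mu\to0$, such that $m_a(x_0)=\alpha$.

We show that this potential admits no solution if $\delta$, and then $\mu$, is small. Suppose on the contrary that there are solutions $u=\varphi v$ along a sequence $\mu\to0$.

\step{2:} We claim that, if $\delta$ is small enough, $u\to0$ locally uniformly in $M\setminus\{x_0\}$. For $\mu$ small in terms of $\delta$, \eqref{adm} holds with $L$ independent of $\delta$. By \eqref{Gamma},
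$$\Gamma\geq\tfrac14\delta^{-2}r^2\hA-C\lambda\mu^{-1}\mathbf 1_{\B_\mu}\quad\hbox{on }\B_{r_1}.$$
We apply \eqref{main} with $t=0$. For small $\delta$ its right-hand side is absorbed by the left-hand side. Since $v^2\leq C/r$ on $\B_\delta$ by \eqref{univ}, we get
$$\int_{\B_{r_1}}v^2\leq C\lambda\mu^{-1}\int_{\B_\mu}v^2\leq C\lambda\mu.$$
The claim follows from the Harnack inequality.

\medskip From now on $\delta$ is fixed, and constants may depend on it but not on $\mu$. We have $W\leq C$, $|W|\leq C/r$ and $\int_0^\delta|W|\,dr\leq C$ on $\B_\delta$. Let $Y_1$ solve $Y_1''=WY_1$ with $Y_1(0)=0$ and $Y_1'(0)=1$. The derivatives $Y_0',Y_1'$ are bounded, and $Y_0$ and $Y_1/r$ are $1+O(r)$. We fix a small $R>0$, independent of $\mu$, such that on $\B_R$ these two functions lie in $[\frac12,2]$, the conclusion of Lemma \ref{lem3} holds, and $\Lc+W$ is uniformly coercive with Dirichlet condition. Set
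$$\mathsf U=\max_{M\setminus\B_{R/2}}u,\qquad N=\int_{\B_R}r^{2-s}v^q,\qquad N_1=\int_{\B_R}\min\Big(r,\frac{r^2}{\mu}\Big)r^{-s}v^q.$$
The Harnack inequality and the maximum principle for $\Lc+C$ give $v\geq c\,\mathsf U$ on $\B_R$. In particular $\mathsf U^q\leq CN$.

\step{3:} We claim that $N=o(N_1)$. By Step 2, $u/\mathsf U$ subconverges to a positive solution of $(\Delta_g+a^0)U=0$ in $M\setminus\{x_0\}$. By B\^ocher's theorem and coercivity, the limit is a positive multiple of $G^0$. The function $r^{1-s-q}=r^{s-5}$ is not integrable near $0$ in $\R^3$, so Fatou's lemma gives $N_1/\mathsf U^q\to\infty$. For each $t>0$ we have $N\leq\max(t,\mu)N_1+C_t\mathsf U^q$, and the claim follows.

\step{4:} We claim that
\begin{equation}\label{perp3}
\int_{\B_R}P|v^\perp|^2\leq CN.
\end{equation}
We first note that a bounded solution of $(\Lc+W)h=0$ in $\B_R$ with $\bar h=0$ satisfies
\begin{equation}\label{lin}
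|h|\leq Cr\max_{\partial\B_R}|h|.
\end{equation}
Indeed, normalize the maximum to be $1$. Since $W$ is bounded in $L^2$, $h$ is bounded in $L^\infty$ and in $C^{0,1/2}_{loc}$. As $h(0)=0$, we get $|Wh|\leq Cr^{-1/2}$, which belongs to $L^4$. Elliptic estimates then bound $h$ in $C^1_{loc}$, whence \eqref{lin}.

Let $h$ solve $(\Lc+W)h=0$ in $\B_R$ with $h=v^\perp$ on $\partial\B_R$. By uniqueness $\bar h=0$, so $|h|\leq C\mathsf Ur\leq Crv$. Put $\phi=v^\perp-h$. As $W^\perp=0$, Hardy's inequality, Lemma \ref{lem3} and \eqref{perp} give
$$c\int P\phi^2\leq\mathcal B(\phi,\phi)=\int\big(Ph+r^{-s}(k-1)v^{q-1}\big)\phi\leq C\int Prv|\phi|.$$
Since $\int_{\B_R}Pr^2v^2\leq CN$, this proves \eqref{perp3}.

\step{5: A Pohozaev identity for the mean.} The function $Y=r\bar v$ solves $-Y''+WY=F$, where, by Taylor's formula,
$$F=r^{1-s}\,\overline{kv^{q-1}}=r^{-\frac{q+2}{2}}Y^{q-1}+O\big(r^{3-s}\bar v^{q-1}+r^{1-s}\bar v^{q-3}\,\overline{|v^\perp|^2}\big).$$
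Put $\Xi=Y_0Y_1$ and $\mathcal F=(Y_0Y'-Y_0'Y)(Y_1'Y-Y_1Y')$. Then
$$\mathcal F(0^+)=0,\qquad\mathcal F'=F\,(2\Xi Y'-\Xi'Y),\qquad|2\Xi Y'-\Xi'Y|\leq CY.$$
By \eqref{perp3}, the remainder in $F$ contributes $O(N)$ to $\int_0^R\mathcal F'$. In the main term we integrate by parts; the boundary term is $O(\mathsf U^q)$. This gives
$$\mathcal F(R)=-\frac{q+2}{q}\int_0^Rr\Big(\frac\Xi r\Big)'r^{2-s}\bar v^q\,dr+O(N).$$
Here the sign of the mass enters. Since $\alpha\leq0$ and $\lambda\geq c$,
$$Y_0'=4\pi\alpha+\int_0^rWY_0\leq Cr-c\min\Big(1,\frac r\mu\Big),\qquad\Big(\frac{Y_1}{r}\Big)'=\frac1{r^2}\int_0^rtWY_1\,dt\leq Cr.$$
Hence $(\Xi/r)'\leq Cr-c\min(1,r/\mu)$, and
\begin{equation}\label{lower}
\mathcal F(R)\geq cN_1-CN.
\end{equation}

\step{6:} We claim that $|\mathcal F(R)|\leq CN$. The second factor of $\mathcal F(R)$ is $O(\mathsf U)$. The first is $\frac1{4\pi}\int_{\partial\B_R}(\bar\G\,\partial_rv-v\,\partial_r\bar\G)$, and we write $\bar\G=\G-\G^\perp$. The function $\G^\perp$ is bounded and solves $(\Lc+W)\G^\perp=0$ in the punctured ball, hence in $\B_R$. So $|\G^\perp|\leq Cr$ by \eqref{lin}. We apply Green's formula to $G$ outside $\B_R$ and to $\G^\perp$ inside. The first factor becomes
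$$\int_{M\setminus\B_R}G\,r^{-s}u^{q-1}\,dv_g+\frac1{4\pi}\int_{\B_R}\G^\perp\big(Pv^\perp+r^{-s}(k-1)v^{q-1}\big).$$
Using $\mathsf U\leq Cv$ and \eqref{perp3}, we obtain
$$|\mathcal F(R)|\leq C\mathsf U^q+C\int_{\B_R}Prv\,(|v^\perp|+r^2v)\leq CN.$$

\medskip\noindent By \eqref{lower} and Step 6, $N_1\leq CN$, which contradicts Step 3. The proof of Theorem \ref{th1} is complete.\qed

\section{Existence for small $s$}

We fix a coercive $a\in C^\infty(M)$. For $s\in[0,2)$, let $K(n,s)$ be the best constant in the Euclidean inequality $(\int|x|^{-s}|v|^q)^{2/q}\leq K(n,s)\int|\nabla v|^2$. Its explicit value, recalled in \cite{J1}, is continuous in $s$. Set $2^\star=\frac{2n}{n-2}$ and
$$\Sigma=\Big\{u\in H_1^2(M):\int_M(|\nabla u|^2+au^2)\,dv_g=1\Big\},$$
$$N_s(u)=\int_Mr^{-s}u_+^q\,dv_g,\qquad\nu_s=K(n,s)^{q/2}.$$
The H\"older and Hardy inequalities give, with $C$ independent of $s$ and $x_0$,
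\begin{equation}\label{holder}
N_s(u)\leq C^sN_0(u)^{1-s/2}\quad\hbox{on }\Sigma.
\end{equation}

\begin{lemma}\label{lem5}
Let $s\in(0,2)$, and assume that \eqref{HS} has no solution. Then $\sup_\Sigma N_s=\nu_s$. A Palais-Smale sequence of $N_s|_\Sigma$ at a level $\nu>0$ tends to $0$ in $H^2_{1,loc}(M\setminus\{x_0\})$, and either $\nu=\nu_s$ or $\nu\leq2^{1-q/2}\nu_s$.
\end{lemma}

\begin{proof}
By \cite[Theorems 4 and 5]{J1}, $\inf J_s\leq K(n,s)^{-1}$, and strict inequality would yield a solution. This is the first assertion.

Multiply the sequence by $\nu^{-1/(q-2)}$ and discard the negative parts, which tend to $0$. We get $v_l\geq0$ with $(\Delta_g+a)v_l-r^{-s}v_l^{q-1}\to0$ in the dual of $H_1^2(M)$. Nonzero nonnegative weak solutions are continuous and positive \cite[Section 2]{J1}, so $v_l\rightharpoonup0$. Since $q<2^\star$, the convergence is strong away from $x_0$. After a cut-off, $(v_l)$ is thus a Palais-Smale sequence for $\Delta v=|x|^{-s}v^{q-1}$ in $D^{1,2}(\R^n)$, with $\|\nabla v_l\|_2^2\to\nu^{-2/(q-2)}$.

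Summing the Sobolev inequalities on the dyadic annuli $\mathcal C_j$ and using Hardy's inequality, we have
$$\int|x|^{-s}v_l^q\leq C\|\nabla v_l\|_2^2\,\sup_j\Big(\int_{\mathcal C_j}|x|^{-s}v_l^q\Big)^{1-2/q}.$$
So, after dilations, a subsequence converges weakly to a nonzero solution $U\geq0$ of the Euclidean equation. By Chou-Chu \cite{CC}, such a solution is an extremal for $K(n,s)$, whence $\|\nabla U\|_2^2=\nu_s^{-2/(q-2)}$. By the Brezis-Lieb lemma, $w_l=v_l-U$ satisfies $\|\nabla w_l\|_2^2=\int|x|^{-s}|w_l|^q+o(1)$. The limit of $\|\nabla w_l\|_2^2$ is therefore either $0$ or at least $\nu_s^{-2/(q-2)}$. This is the stated alternative.
\end{proof}

We also use the following known result for $s=0$.

\medskip\noindent{\bf (B)} {\it Let $u_l$ be positive solutions of $\Delta_gu+au=u^{2^\star-1}$ which tend weakly to $0$ in $H_1^2(M)$ and blow up at exactly one point $p$. Then $a(p)=c_{n,0}\Scal(p)$ if $n\geq4$, and $m_a(p)=0$ if $n=3$.}

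\medskip\noindent For $n\geq4$ this is due to Druet \cite{Dr}; see \cite[Theorem 1.1]{RV}. For $n=3$ it comes from the analysis of Li-Zhu \cite{LZ} (see also \cite{He}): the blow-up is isolated and simple, $(\max u_l)u_l$ tends to a multiple of the Green's function at $p$, and the Pohozaev identity forces the mass to vanish. Note that $c_{n,0}=\frac{n-2}{4(n-1)}$.

\medskip\noindent{\bf Proof of Theorem \ref{th3}.} Assume that \eqref{HS} has no solution along a sequence $s\to0$, with poles $x_0$ that may depend on $s$. We have $N_s\to N_0$ uniformly on bounded subsets of $C^0(M)$. By Lemma \ref{lem5} and density, $N_0\leq\nu_0$ on $\Sigma$, that is,
\begin{equation}\label{J0}
\inf J_0\geq K(n,0)^{-1}.
\end{equation}
Fix $p\in M$. Collapsing the complement of a small ball around $p$ gives a continuous map $\iota:M\to\Sp^n\subset\R^{n+1}$, of degree $1$ modulo $2$, with $\iota^{-1}(\iota(p))=\{p\}$. Define
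$$\mathfrak b(u)=N_0(u)^{-1}\int_M\iota\,u_+^{2^\star}\,dv_g.$$

\step{1:} We claim that for every $X\in\R^{n+1}$ with $|X|<1$, there is $u_X\in\Sigma$ with $N_0(u_X)=\nu_0$ and $\mathfrak b(u_X)=X$.

Let $\epsilon>0$ be small. Normalized truncated Aubin-Talenti functions, centered at $x\in M$ and with a small fixed scale, give a continuous family $U_x\in\Sigma$, bounded in $C^0(M)$, with $N_0(U_x)\geq\nu_0-\epsilon/2$ and $|\mathfrak b(U_x)-\iota(x)|<1-|X|$. For small $s$ in our sequence,
$$N_s(U_x)\geq\nu_0-\epsilon>2^{1-q/2}\nu_s\quad\hbox{for all }x\in M.$$
By Lemma \ref{lem5}, for any $\epsilon'>0$ the gradient flow of $N_s|_\Sigma$ deforms this family, inside $\{N_s\geq\nu_0-\epsilon\}$, into $\{N_s\geq\nu_s-\epsilon'\}$. If $\epsilon'$ is small, then $|\mathfrak b-\iota(x_0)|<1-|X|$ on the latter set, by Ekeland's principle, Lemma \ref{lem5} and \eqref{holder}. So the map $(\mathfrak b-X)/|\mathfrak b-X|$ from $M$ to $\Sp^n$ is homotopic to $\iota$ at the start of the deformation, and to a constant at the end. It follows that $\mathfrak b(u)=X$ for some $u\in\Sigma$ with $N_s(u)\geq\nu_0-\epsilon$.

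Let $\epsilon$ and $s$ tend to $0$. By \eqref{holder}, we get a maximizing sequence for $N_0|_\Sigma$ with $\mathfrak b=X$. By Lions' concentration-compactness principle \cite{Li}, a subsequence either converges strongly or concentrates at a single point. The second case would give $|X|=1$. This proves the claim.

\step{2:} The functions $u_X$ are positive, and a fixed multiple of them solves $\Delta_gu+au=u^{2^\star-1}$. As $X\to\iota(p)$, the measures $u_X^{2^\star}dv_g$ concentrate at $p$, so that $p$ is the only blow-up point. We apply (B). Since $p$ is arbitrary, $a\equiv c_{n,0}\Scal$ if $n\geq4$, and $m_a\equiv0$ if $n=3$.

\step{3:} We claim that $a\leq\frac18\Scal$ when $n=3$. (For Euclidean domains, compare Frank-K\"onig-Kova\v r\'\i k \cite{FKK}.) We use the notation of Section 3, centered at $p$. Let $G$ be the Green's function with pole $p$, and $\G=4\pi G/\varphi$. The function $\G-\frac1r-\frac12W(0)r$ vanishes at $p$, because $m_a(p)=0$. Its image under $\Lc$ is bounded, so it is $C^1$. Hence
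$$\overline{(r\G)^2}=1+W(0)r^2+o(r^2),\qquad\overline{\varphi^4(r\G)^6}=1+\Big(3W(0)+\frac S9\Big)r^2+o(r^2).$$
Let $u_\mu=4\pi G\,\Phi(r/\mu)$, with $\Phi(t)=t(1+t^2)^{-1/2}$. The numerator of $J_0(u_\mu)$ equals $\int(4\pi G)^2|\nabla(\Phi(r/\mu))|^2\,dv_g$. The integrals $\int_0^\infty t^j(1+t^2)^{-3}dt$ are $\frac{3\pi}{16},\frac{\pi}{16},\frac{3\pi}{16}$ for $j=0,2,4$. Therefore
\begin{align*}
\int_M(|\nabla u_\mu|^2+au_\mu^2)\,dv_g&=\frac{3\pi^2}{4\mu}\Big(1+\frac{W(0)}{3}\mu^2+o(\mu^2)\Big),\\
\int_Mu_\mu^6\,dv_g&=\frac{\pi^2}{4\mu^3}\Big(1+\Big(9W(0)+\frac S3\Big)\mu^2+o(\mu^2)\Big).
\end{align*}
With $W(0)=a(p)-S/6$, this gives
$$J_0(u_\mu)=K(3,0)^{-1}\Big(1-\frac83\Big(a(p)-\frac S8\Big)\mu^2+o(\mu^2)\Big),$$
and the claim follows from \eqref{J0}.

\step{4:} In every dimension we now have $a\leq c_{n,0}\Scal$. By \eqref{J0}, the Yamabe invariant of $(M,g)$ is at least $K(n,0)^{-1}$. By Aubin \cite{Au} and Schoen \cite{Sc}, $(M,g)$ is then conformally diffeomorphic to the round sphere. Evaluating $J_0$ at a positive Yamabe minimizer and using \eqref{J0} again, we get $a\equiv c_{n,0}\Scal$. This is the excluded case, and Theorem \ref{th3} is proved.\qed

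\begin{thebibliography}{99}

\bibitem{Au} T. Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. {\bf 55} (1976), 269--296.

\bibitem{BB} A. Bahri and H. Brezis, \emph{Non-linear elliptic equations on Riemannian manifolds with the Sobolev critical exponent}, Topics in Geometry, Progr. Nonlinear Differential Equations Appl. {\bf 20}, Birkh\"auser, 1996, 1--100.

\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. {\bf 36} (1983), 437--477.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. {\bf 42} (1989), 271--297.

\bibitem{CA} H. Cheikh Ali, \emph{The second best constant for the Hardy-Sobolev inequality on manifolds}, arXiv:2006.13371.

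\bibitem{CAM} H. Cheikh Ali and S. Mazumdar, \emph{Compactness for the Hardy-Sobolev equation on manifolds}, arXiv:2509.05255.

\bibitem{CAR} H. Cheikh Ali and F. Robert, \emph{Ground-state blowing-up solutions for a Hardy-Sobolev equation on a manifold}, arXiv:2505.05201.

\bibitem{CM} H. Chen and L. Ma, \emph{Positive solutions of Yamabe-type equations with general potentials}, arXiv:2610.34417.

\bibitem{Ch} W. Chen, \emph{Blow-up solutions for Hardy-Sobolev equations on compact Riemannian manifolds}, J. Fixed Point Theory Appl. {\bf 20} (2018).

\bibitem{CC} K.S. Chou and C.W. Chu, \emph{On the best constant for a weighted Sobolev-Hardy inequality}, J. London Math. Soc. {\bf 48} (1993), 137--151.

\bibitem{Co} J.-M. Coron, \emph{Topologie et cas limite des injections de Sobolev}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 299} (1984), 209--212.

\bibitem{Dr} O. Druet, \emph{From one bubble to several bubbles: the low-dimensional case}, J. Differential Geom. {\bf 63} (2003), 399--473.

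\bibitem{DL} O. Druet and P. Laurain, \emph{Stability of the Poho\v zaev obstruction in dimension 3}, J. Eur. Math. Soc. {\bf 12} (2010), 1117--1149.

\bibitem{FKK} R.L. Frank, T. K\"onig and H. Kova\v r\'\i k, \emph{Energy asymptotics in the three-dimensional Brezis-Nirenberg problem}, Calc. Var. Partial Differential Equations {\bf 60} (2021).

\bibitem{GS} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. {\bf 34} (1981), 525--598.

\bibitem{He} E. Hebey, \emph{Compactness and Stability for Nonlinear Elliptic Equations}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, 2014.

\bibitem{HLW} C.-H. Hsia, C.-S. Lin and Z.-Q. Wang, \emph{Asymptotic symmetry and local behaviors of solutions to a class of anisotropic elliptic equations}, Indiana Univ. Math. J. {\bf 60} (2011).

\bibitem{J1} H. Jaber, \emph{Hardy-Sobolev equations on compact Riemannian manifolds}, Nonlinear Anal. {\bf 103} (2014), 39--54; arXiv:1401.6133.

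\bibitem{J2} H. Jaber, \emph{Optimal Hardy-Sobolev inequalities on compact Riemannian manifolds}, arXiv:1401.6143.

\bibitem{LWZ} Y. Li, Y. Wu and J. Zhou, \emph{Counterexamples to prescribed scalar curvature in the null case}, arXiv:2610.18432.

\bibitem{LZ} Y.Y. Li and M. Zhu, \emph{Yamabe type equations on three dimensional Riemannian manifolds}, Commun. Contemp. Math. {\bf 1} (1999), 1--50.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, I}, Rev. Mat. Iberoamericana {\bf 1} (1985), 145--201.

\bibitem{Mi} J. Milnor, \emph{Lectures on the h-Cobordism Theorem}, Princeton University Press, 1965.

\bibitem{RV} F. Robert and J. V\'etois, \emph{Blowing-up solutions for second-order critical elliptic equations: the impact of the scalar curvature}, arXiv:1912.09376.

\bibitem{Sc} R. Schoen, \emph{Conformal deformation of a Riemannian metric to constant scalar curvature}, J. Differential Geom. {\bf 20} (1984), 479--495.

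\bibitem{SW} N. Shioji and K. Watanabe, \emph{A generalized Poho\v zaev identity and uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$}, J. Differential Equations {\bf 255} (2013), 4448--4475.

\bibitem{Th} E.H.A. Thiam, \emph{Hardy and Hardy-Sobolev inequalities on Riemannian manifolds}, arXiv:1504.00968.

\end{thebibliography}
\end{document}
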